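\documentclass{article}
\usepackage[text={155mm,220mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\bX{\mathbf{X}}
\def\bx{\mathbf{x}}
\def\bbE{\mathbb{E}}
\def\dTV{d_{\sf TV}}
\def\dH{d_{\mathcal{H}}}
\def\dHp{d_{\mathbb{H}+}}
\def\dUH{d_{\mathcal{UH}}}
\def\norm#1{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Short Proofs of Identifiability and Posterior Contraction\\
for Tree-Directed Topic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Lei and Nguyen showed that a hierarchy of topics arranged on a
rooted tree is identifiable, and they bounded the rate at which a posterior
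distribution learns it. We give short, self-contained proofs of both results.
Identifiability follows from a single restriction of the latent mixing measure.
Contraction follows from the fact that the likelihood is a polynomial with
nonnegative coefficients, which reduces the problem to testing one parameter
against another. The only outside results used are the Weierstrass
approximation theorem and Hoeffding's inequality. The argument needs fewer
assumptions than the original and gives a faster rate. We also correct the
converse clause of the identifiability theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A topic model describes a collection of documents through a few probability
distributions on a vocabulary, called topics. In latent Dirichlet allocation
(LDA) \citep{blei2003}, every document mixes all the topics, so its word
probabilities lie in one convex polytope. \citet{blei2010} placed the topics on
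a tree and let each document use only those along one path. The word
probabilities then lie in a union of polytopes, and the tree records which
vertices the polytopes share.

Can this structure be recovered from unlabelled documents, and how quickly?
\citet{cln2024}, henceforth CLN, answered both questions for finite trees. Their
Theorems 1 and 2 establish identifiability. Their Theorem 5, which rests on a
density rate (Theorem 3) and an inverse bound (Theorem 4), states that with $m$
documents of $n$ words the posterior locates the union of the polytopes, in
Hausdorff distance, at the rate
\begin{equation}\label{eq:oldrate}
 \epsilon_{m,n}=\left[\log(m\vee n)\left(\frac1m+\frac1n\right)\right]^{1/(2q)},
 \qquad q=(1\vee\alpha)J-1 .
\end{equation}
Here $J$ is the number of nodes on a path and $\alpha$ is the Dirichlet
parameter.

This paper reproves both main results by elementary means. Its contributions
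are as follows.
\begin{enumerate}[label=(\roman*)]
\item One argument proves both identifiability theorems. It reads off all
components at once, with no ordering by dimension and no induction. The converse
clause of those theorems, that equal polytopes and weights give equal
distributions, is false as printed. We give counterexamples and prove a
corrected equivalence.
\item One inequality bounds the posterior probability of a set by the error of a
test between two parameters. It replaces the Kullback--Leibler, Wasserstein and
Hellinger entropy estimates of CLN, and the general contraction theorem into
which these are fed. Their condition on the corners of the polytopes is no
longer needed.
\item Testing on the whole corpus, rather than passing through the density of
one document, improves \eqref{eq:oldrate} to
\begin{equation}\label{eq:newrate}
 r_{m,n}=\left(\frac{\log mn}{m}\right)^{1/q}+\left(\frac{\log mn}{n}\right)^{1/2}.
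\end{equation}
\end{enumerate}

Section \ref{sec:prelim} reviews earlier work and Section \ref{sec:model} sets
up the model. Section \ref{sec:ident} treats identifiability, Section
\ref{sec:rate} treats contraction, and Section \ref{sec:concl} concludes. The
appendices contain all the proofs in full.

\subsection*{Notations}
We write $[n]=\{1,\dots,n\}$, and $\Delta^{V-1}$ for the probability simplex in
$\mathbb{R}^V$, whose Euclidean diameter is at most $\sqrt2$. The Euclidean
norm, its closed balls and the Hausdorff distance are $\norm{\cdot}$, $B(y,r)$
and $\dH$. The symmetric Dirichlet distribution on $\Delta^{J-1}$ is
$\mathrm{Dir}_J(\alpha)$. For distributions on a finite set, total variation and
Hellinger distance are given by $\dTV(p,p')=1-\sum_x p(x)\wedge p'(x)$ and
$h^2(p,p')=1-\sum_x\sqrt{p(x)p'(x)}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Earlier work}

For a single LDA component, \citet{nguyen2015} obtained contraction of the topic
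polytope by converting a density rate through an inverse bound. \citet{do2025}
and \citet{nguyenho2026} use Dirichlet moment identities to treat a single
component with documents of fixed length. CLN extended Nguyen's method to unions
of polytopes. Their proof of identifiability passes to the limit of the word
frequencies by characteristic functions and a Wasserstein estimate, and then
removes components in order of dimension. Their proof of contraction combines
the Kullback--Leibler and Wasserstein bounds of \citet{nguyen2015}, an
inequality of \citet{wong1995}, an entropy calculation and Theorem 8.9 of
\citet{ghosal2017}.

Several of our ingredients come from this and other work. The idea of separating
components by their affine hulls is due to CLN. \citet[Proposition 1]{cn2026}
extend the resulting uniqueness statement to general low-dimensional measures,
so that statement is not new here. Locating a ball near one support and far from
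the other, and then applying Hoeffding's inequality, is the method behind the
inverse bounds of \citet{nguyen2015} and CLN. We apply it to $m$ documents at
once. That balls of mass at least $r^q$ lead to the rate $(\log m/m)^{1/q}$ is
familiar in set estimation \citep{cuevas2004,chazal2015}.

Lemma \ref{lem:posterior} is an elementary instance of the scheme of prior mass,
covering and testing \citep{schwartz1965,ghosal2000}. For losses other than the
Hellinger distance, \citet{gine2011} build tests from concentration
inequalities, and \citet{hoffmann2015} compare likelihoods over small cells.
The simplification here comes from noticing that in this model a comparison over
cells holds for every corpus, with no exceptional event.

\subsection{Two classical facts}

By the Weierstrass theorem, polynomials are uniformly dense among continuous
functions on $\Delta^{V-1}$. Hence a probability measure on $\Delta^{V-1}$ is
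determined by its integrals of monomials. By the inequality of
\citet{hoeffding1963}, the average of $n$ independent $[0,1]$-valued variables
differs from its expectation by $u>0$ or more with probability at most
$2e^{-2nu^2}$.

\section{Tree-Directed Topic Models}\label{sec:model}

\subsection{Model formulation}

Let $\cT$ be a rooted tree on the nodes $[K]$, with root-to-leaf paths
$\varphi_1,\dots,\varphi_I$ containing $J_1,\dots,J_I$ nodes. A topic map is an
injection $\rho:[K]\to\Delta^{V-1}$, and we write $\theta_k=\rho(k)$. A
parameter is a triple $\omega=(\cT,\rho,\pi)$ with $\pi\in\Delta^{I-1}$. Each
path also has a Dirichlet parameter $\alpha_i>0$.

To generate a document, choose path $i$ with probability $\pi_i$, draw
$\beta\sim\mathrm{Dir}_{J_i}(\alpha_i)$, and put
$\eta=L_i(\beta):=\sum_{k\in\varphi_i}\beta_k\theta_k$. Then draw $n$ words from
$[V]$ independently with distribution $\eta$. Let $G_i$ be the law of
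$L_i(\beta)$, so that $\eta$ has law $G=\sum_i\pi_iG_i$. The document
$x\in[V]^n$ has probability
\begin{equation}\label{eq:density}
 p_{n,\omega,\alpha}(x)=\int\prod_{j=1}^n\eta_{x_j}\,G(d\eta)
 =\sum_{i=1}^I\pi_i\,\bbE_{\beta\sim\mathrm{Dir}_{J_i}(\alpha_i)}
 \prod_{j=1}^n\sum_{k\in\varphi_i}\beta_k\theta_{kx_j}.
\end{equation}
A corpus $\bX$ consists of $m$ independent documents.

\subsection{Model's geometry}

Let $\cS_i$ and $\cA_i$ be the convex hull and the affine hull of the topics on
$\varphi_i$. Put $\cS=\bigcup_i\cS_i$ and
\[
 q=\max_{i\in[I]}\,(1\vee\alpha_i)J_i-1,
\]
which agrees with \eqref{eq:oldrate} when all paths have the same $J$ and
$\alpha$. We need two properties of the components.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=(\roman*)]
\item For every affine subspace $H$, $G_i(H)=1$ if $\cA_i\subseteq H$, and
$G_i(H)=0$ otherwise.
\item There is $\gamma>0$, depending only on the $J_i$ and $\alpha_i$, such that
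$G_i(B(y,2t))\ge\gamma t^q$ for all $i\in[I]$, $y\in\cS_i$ and $0<t\le1$. In
particular, $G_i$ has support $\cS_i$.
\end{enumerate}
\end{lemma}

\section{Identifiability}\label{sec:ident}

\subsection{Metric and assumptions}

Primes denote the objects attached to a second parameter $\omega'$. When $I=I'$,
CLN measure the distance between parameters by
\[
 \dHp(\omega,\omega')=\min_\sigma\sum_{i=1}^I
 \Big[\dH(\cS_i,\cS'_{\sigma(i)})+|\pi_i-\pi'_{\sigma(i)}|\Big],
\]
where $\sigma$ ranges over permutations of $[I]$. We keep their labels for the
following assumptions.
\begin{enumerate}
\item[(A1)] Every topic on $\varphi_i$ is an extreme point of $\cS_i$, for each $i$.
\item[(B1)] The affine hulls $\cA_1,\dots,\cA_I$ are distinct.
\item[(B2)] Every $\pi_i$ is positive.
\end{enumerate}
CLN state (B1) only for hulls of equal dimension, which is the same condition.

\subsection{Identifiability theorem}

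The two alternatives in the next statement are the hypotheses of Theorems 1 and
2 of CLN, respectively.

\begin{theorem}\label{thm:ident}
Let $\omega$ satisfy (B1) and (B2). Suppose either that $\omega'$ also satisfies
them, or that $I'=I$. For any $\alpha,\alpha'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dTV(p_{n,\omega,\alpha},p_{n,\omega',\alpha'})=0$ for every $n$;
\item[(b)] $\dTV(p_{n,\omega,\alpha},p_{n,\omega',\alpha'})\to0$ as $n\to\infty$;
\item[(c$^*$)] $I=I'$, and some permutation $\sigma$ has
$\pi_i=\pi'_{\sigma(i)}$ and $G_i=G'_{\sigma(i)}$ for all $i$.
\end{enumerate}
Each of them implies
\begin{enumerate}
\item[(c)] $I=I'$ and $\dHp(\omega,\omega')=0$.
\end{enumerate}
Conversely, (c) implies them if both parameters satisfy (A1) and
$\alpha_i=\alpha'_j$ whenever $\cS_i=\cS'_j$.
\end{theorem}

\noindent\textit{Proof sketch:} The document probabilities are the moments of
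$G$, so they determine it. Take a hull of either model and delete from it the
smaller hulls of both models. What remains carries the components with exactly
that hull and no others. Restricting $G=G'$ to this set matches the components.

\begin{remark}
CLN list (c) as equivalent to (a) and (b) without the two conditions in our last
sentence. The identifiability assertion (b)$\Rightarrow$(c) holds exactly as
they state it, but neither condition can be dropped from the converse. Take
$V=2$ and a single path, so that (B1) and (B2) hold, and specify a topic by its
first coordinate.
\begin{enumerate}
\item The topics $(0.2,0.4,0.8)$ and $(0.2,0.6,0.8)$ span the same segment, so
(c) holds. Even when $\alpha=\alpha'$, the first word equals $1$ with
probabilities $7/15$ and $8/15$.
\item The topics $(0.2,0.8)$ satisfy (A1). The first two words both equal $1$
with probability $0.25+0.09/(2\alpha+1)$, which depends on $\alpha$, whereas (c)
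does not.
\end{enumerate}
\end{remark}

The polytopes in turn determine the tree. Call a downward path an
\emph{unbranched chain} if each of its nodes except the last has exactly one
child. Permuting the topics within such a chain does not change the model, as
CLN observe in their Appendix A. This is the only ambiguity.

\begin{corollary}\label{cor:tree}
If (c) holds and both parameters satisfy (A1), then the two trees, labelled by
their topics, coincide up to permutations within unbranched chains. In
particular, $\cT$ and $\cT'$ are isomorphic.
\end{corollary}

\section{Posterior Contraction Rates}\label{sec:rate}

As in CLN, the tree and $\alpha$ are now fixed, and we omit $\alpha$ from the
notation. The tree has at least two nodes, so $q\ge1$. We regard $\omega$ as the
vector of all $\theta_{kv}$ and $\pi_i$, a point of $[0,1]^d$ with $d=KV+I$.
The corpus is generated by a point $\omega_0$ in the support of a prior $\Pi$,
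and $\bbE_0$ denotes expectation under $\omega_0$. For constants $c,c',D>0$ we
assume the following.
\begin{enumerate}
\item[(P1)] On the support of $\Pi$, every coordinate of $\omega$ is at least $c$.
\item[(P2)] $\Pi(\norm{\omega-\omega_0}_\infty\le\epsilon)\ge c'\epsilon^D$ for
all $0<\epsilon\le1$.
\end{enumerate}
These follow from the hypotheses of Theorem 3 of CLN, which their Theorem 5
applies at the true parameter. Their (C1) and (C2) give (P1). Their prior mass
condition gives (P2) with $D=K(V-1)+I-1$ for small $\epsilon$, and hence for all
$\epsilon\le1$ after decreasing $c'$.

Put $N=mn$. Let $\Lambda_\omega(\bx)=\prod_{\ell=1}^mp_{n,\omega}(x^\ell)$ be
the likelihood of the corpus $\bx=(x^1,\dots,x^m)$, and define the
\emph{overlap}
\[
 O(\omega,\omega')=\sum_{\bx}\Lambda_\omega(\bx)\wedge\Lambda_{\omega'}(\bx).
\]
Both contraction theorems rest on the following inequality.

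\begin{lemma}\label{lem:posterior}
Assume (P1) and (P2), and put $M=e^{4/c}/c'$. For all $m,n\ge1$ and every Borel
subset $U$ of the support of $\Pi$,
\[
 \bbE_0\,\Pi(U\mid\bX)\le MN^{d+D}\sup_{\omega\in U}O(\omega,\omega_0).
\]
\end{lemma}

\noindent\textit{Proof sketch:} On a cube of side $1/N$, the likelihood of any
corpus varies by a bounded factor. Each of the $N^d$ cubes therefore behaves
like a single parameter.

\subsection{Density estimation}

\begin{theorem}\label{thm:density}
Assume (P1) and (P2). For all $m,n\ge1$ and $C>0$,
\[
 \bbE_0\,\Pi\Big(h(p_{n,\omega},p_{n,\omega_0})>C\sqrt{(\log N)/m}\;\Big|\;\bX\Big)
 \le MN^{d+D-C^2}.
\]
\end{theorem}

Since $\log N\le2\log(m\vee n)$, taking $C^2>d+D$ gives both parts of Theorem 3
of CLN. This result is a by-product and is not used below.

\subsection{Latent structure estimation}

The union Hausdorff distance is $\dUH(\rho,\rho')=\dH(\cS,\cS')$. The next
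theorem is an inverse bound for a whole corpus.

\begin{theorem}\label{thm:inverse}
Let all path probabilities of $\omega$ and $\omega'$ be at least $c$. Put
$\delta=\dUH(\rho,\rho')$ and $a=c\gamma8^{-q}$. For all $m,n\ge1$,
\[
 O(\omega,\omega')\le(1-a\delta^q)^m+4mV\exp\left(-\frac{n\delta^2}{8V}\right).
\]
\end{theorem}

\noindent\textit{Proof sketch:} One of the two supports contains a point at
distance $\delta$ from the other. Test whether any document has its word
frequencies within $\delta/2$ of that point.

\medskip
For $m=1$ the theorem reads
$a\delta^q\le\dTV(p_{n,\omega},p_{n,\omega'})+4Ve^{-n\delta^2/(8V)}$. This is
Theorem 4 of CLN, with $4V$ in place of $6V$ and no restriction to small
$\delta$. Inserting the bound for general $m$ into Lemma \ref{lem:posterior}
gives the contraction rate.

\begin{theorem}\label{thm:rate}
Assume (P1) and (P2). For every $s>0$ there is $C\ge1$ such that, for all
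$m,n\ge1$,
\[
 \bbE_0\,\Pi\big(\dUH(\rho,\rho_0)>Cr_{m,n}\mid\bX\big)\le(1+4V)MN^{-s}.
\]
In particular, with $\epsilon_{m,n}$ as in \eqref{eq:oldrate},
$\Pi(\dUH(\rho,\rho_0)>4C\epsilon_{m,n}\mid\bX)\to0$ in probability as
$m,n\to\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The last sentence is Theorem 5 of CLN. We have not used their non-obtuse
corner condition, equal path lengths, or a common Dirichlet parameter.
\item If $m\asymp n$, then $r_{m,n}\asymp(\log m/m)^{1/(q\vee2)}$. For $q\ge2$
this is of order $\epsilon_{m,n}^2$. For example, $J=3$ and $\alpha\le1$ give
the exponent $1/2$ in place of $1/4$. We do not claim that $r_{m,n}$ is optimal.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{sec:concl}

The theory of tree-directed topic models follows from three facts. A component
gives no mass to a proper affine subspace of its hull. It gives polynomial mass
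to every small ball centred in its support. The likelihood is a polynomial with
nonnegative coefficients. The first fact yields identifiability and the other
two yield contraction. Like the original rate, ours tends to zero only when the
documents grow in length. The conjecture of CLN that the topics can be learned
at the parametric rate from documents of fixed length is not addressed here.

\appendix

\section{Proofs in Section \ref{sec:model}}

\subsection{Proof of Lemma \ref{lem:geom}}

Write $J=J_i$. If $J=1$, then $G_i$ is a point mass and both claims are clear.
Let $J\ge2$.

(i) If $\cA_i\subseteq H$, then $L_i(\beta)\in H$ for all $\beta\in\Delta^{J-1}$.
Otherwise some topic on $\varphi_i$ lies outside $H$. The set
$\{\beta:\sum_k\beta_k=1,\ L_i(\beta)\in H\}$ is then empty or a proper affine
subspace of the hyperplane $\sum_k\beta_k=1$, so it has Dirichlet measure zero.

(ii) Write $y=L_i(b)$ with $b\in\Delta^{J-1}$. For $u\in\Delta^{J-1}$ and
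$\beta=(1-t)b+tu$, we have $\norm{L_i(\beta)-y}=t\norm{L_i(u)-y}\le2t$. Put
$\bar\alpha=1\vee\alpha_i$, and let $z$ be the normalizing constant of
$\mathrm{Dir}_J(\alpha_i)$. As $tu_k\le\beta_k\le1$, the density at $\beta$
satisfies
\[
 z\prod_k\beta_k^{\alpha_i-1}\ge z\prod_k\beta_k^{\bar\alpha-1}
 \ge z\prod_k(tu_k)^{\bar\alpha-1}.
\]
The map $u\mapsto\beta$ has Jacobian $t^{J-1}$, so
\[
 G_i(B(y,2t))\ge t^{\bar\alpha J-1}\cdot z\int_{\Delta^{J-1}}\prod_ku_k^{\bar\alpha-1}\,du .
\]
The second factor is a positive constant, and $t^{\bar\alpha J-1}\ge t^q$. Take
$\gamma$ to be the least of these constants over $i$. \qed

\section{Proofs in Section \ref{sec:ident}}

\subsection{Proof of Theorem \ref{thm:ident}}

Clearly (c$^*$)$\Rightarrow$(a)$\Rightarrow$(b). Assume (b). Deleting the last
word of a document cannot increase total variation, so the distances in (b) are
nondecreasing in $n$, and therefore all zero. By \eqref{eq:density}, $G$ and
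$G'$ give the same integral to every monomial. Hence $G=G'$.

Let $\cA$ be one of the hulls $\cA_1,\dots,\cA_I,\cA'_1,\dots,\cA'_{I'}$. Form
$\cA^\circ$ by deleting from $\cA$ every hull on this list that is strictly
contained in it. Consider a component of either model, with hull $H$, and apply
Lemma \ref{lem:geom}(i).
\begin{itemize}
\item If $H=\cA$, it gives mass $1$ to $\cA$ and mass $0$ to each deleted hull.
\item If $H\subsetneq\cA$, it is carried by a deleted hull.
\item If $H\not\subseteq\cA$, it gives mass $0$ to $\cA$.
\end{itemize}
Thus the component gives $\cA^\circ$ mass $1$ in the first case and mass $0$ in
the others. Restricting $G=G'$ to $\cA^\circ$ yields
\begin{equation}\label{eq:restrict}
 \sum_{i:\,\cA_i=\cA}\pi_iG_i=\sum_{j:\,\cA'_j=\cA}\pi'_jG'_j .
\end{equation}

For $\cA=\cA_i$, the left side is $\pi_iG_i\ne0$ by (B1) and (B2). So
$\cA_i=\cA'_{\sigma(i)}$ for some $\sigma(i)$. By (B1), $\sigma$ is injective
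and $I\le I'$. Either $I'=I$ is assumed, or it follows by exchanging the two
models. Hence $\sigma$ is a bijection, the $\cA'_j$ are distinct, and
\eqref{eq:restrict} reads $\pi_iG_i=\pi'_{\sigma(i)}G'_{\sigma(i)}$. Comparing
total masses gives (c$^*$), and taking supports gives (c).

For the converse, (c) provides $\sigma$ with $\cS_i=\cS'_{\sigma(i)}$ and
$\pi_i=\pi'_{\sigma(i)}$. Under (A1), matched paths carry the same set of
topics, namely the extreme points of their common polytope. If also
$\alpha_i=\alpha'_{\sigma(i)}$, the symmetry of the Dirichlet distribution gives
$G_i=G'_{\sigma(i)}$. \qed

\subsection{Proof of Corollary \ref{cor:tree}}

By (A1) and (c), the paths of the two trees carry the same family $\cF$ of sets
of topics. Let $\mathfrak m(\theta)$ count the members of $\cF$ that contain
$\theta$; this is the membership function of CLN. In either tree it is the
number of leaves at or below the node of $\theta$. It never increases down an
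edge, and it stays constant exactly when the parent has one child.

Fix a total order on $\Delta^{V-1}$, and in both trees sort the topics of each
maximal unbranched chain by this order. A root-to-leaf path contains all of such
a chain or none of it, so $\cF$ is unchanged. Every path now lists its topics by
decreasing $\mathfrak m$, with ties broken by the fixed order. The two labelled
trees therefore have the same paths as sequences, and so the same edges. \qed

\section{Proofs in Section \ref{sec:rate}}

\subsection{Proof of Lemma \ref{lem:posterior}}

By \eqref{eq:density}, $\Lambda_\omega(\bx)$ is a polynomial in the coordinates
of $\omega$, with nonnegative coefficients and degree $m(n+1)\le2N$. Suppose
$\omega,\omega'$ lie in the support of $\Pi$ and
$\norm{\omega-\omega'}_\infty\le1/N$. By (P1), each coordinate of $\omega'$ is
at most $1+1/(cN)$ times that of $\omega$. Hence, for every $\bx$,
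\begin{equation}\label{eq:compare}
 \Lambda_{\omega'}(\bx)\le\Big(1+\frac1{cN}\Big)^{2N}\Lambda_\omega(\bx)
 \le e^{2/c}\Lambda_\omega(\bx).
\end{equation}

Cover $[0,1]^d$ by $N^d$ cubes of side $1/N$. Let $Q$ be a cube that meets $U$,
and choose $\omega\in Q\cap U$. Apply \eqref{eq:compare} on $Q$ in the numerator
of Bayes' formula. In the denominator, apply it with (P2) on the
$1/N$-neighbourhood of $\omega_0$. This gives
\[
 \Pi(Q\mid\bx)=\frac{\int_Q\Lambda_{\omega'}(\bx)\,\Pi(d\omega')}
 {\int\Lambda_{\omega'}(\bx)\,\Pi(d\omega')}
 \le\frac{e^{2/c}\Lambda_\omega(\bx)}{c'N^{-D}e^{-2/c}\Lambda_{\omega_0}(\bx)}
 =MN^D\frac{\Lambda_\omega(\bx)}{\Lambda_{\omega_0}(\bx)} .
\]
Also $\Pi(Q\mid\bx)\le1\le MN^D$, since (P2) forces $c'\le1$. Therefore
\[
 \Lambda_{\omega_0}(\bx)\,\Pi(Q\mid\bx)
 \le MN^D\big(\Lambda_\omega(\bx)\wedge\Lambda_{\omega_0}(\bx)\big).
\]
Sum over $\bx$, and then over the at most $N^d$ cubes that meet $U$. \qed

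\subsection{Proof of Theorem \ref{thm:density}}

With $h=h(p_{n,\omega},p_{n,\omega_0})$, independence of the documents gives
\[
 O(\omega,\omega_0)\le\sum_{\bx}\sqrt{\Lambda_\omega(\bx)\Lambda_{\omega_0}(\bx)}
 =(1-h^2)^m\le e^{-mh^2}.
\]
This is at most $N^{-C^2}$ on the set in question. Apply Lemma
\ref{lem:posterior}. \qed

\subsection{Proof of Theorem \ref{thm:inverse}}

We may assume $\delta>0$. Both supports are compact, so after exchanging the
parameters if necessary there is $y\in\cS$ at distance $\delta$ from $\cS'$. Let
$\eta_\ell$ be the latent vector of document $\ell$, and $\hat\eta_\ell$ its
vector of word frequencies. Let $E$ be the event that
$\hat\eta_\ell\in B(y,\delta/2)$ for some $\ell$. Since $E$ depends only on the
corpus,
\[
 O(\omega,\omega')\le P_\omega(E^c)+P_{\omega'}(E).
\]

Let $F$ be the event that $\norm{\hat\eta_\ell-\eta_\ell}>\delta/4$ for some
$\ell$. On $F$, one of $mV$ coordinates deviates by more than
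$\delta/(4\sqrt V)$. Hoeffding's inequality, applied conditionally on the
$\eta_\ell$, shows that $F$ has probability at most $2mVe^{-n\delta^2/(8V)}$
under either parameter.

Under $\omega'$, every $\eta_\ell$ lies in $\cS'$, at distance at least $\delta$
from $y$, so $E$ implies $F$. Under $\omega$, if neither $E$ nor $F$ occurs,
then all $m$ independent vectors $\eta_\ell$ miss $B(y,\delta/4)$. The point $y$
lies in some $\cS_i$, so Lemma \ref{lem:geom}(ii) with $t=\delta/8$ gives
$G(B(y,\delta/4))\ge c\gamma(\delta/8)^q=a\delta^q$. Hence
\[
 P_\omega(E^c)+P_{\omega'}(E)\le(1-a\delta^q)^m+P_\omega(F)+P_{\omega'}(F),
\]
and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

Let $\omega$ lie in the support of $\Pi$, with
$\delta=\dUH(\rho,\rho_0)>Cr_{m,n}$. Then $m\delta^q\ge C^q\log N$ and
$n\delta^2\ge C^2\log N$. As $m\le N$, Theorem \ref{thm:inverse} gives
\[
 O(\omega,\omega_0)\le N^{-aC^q}+4VN^{1-C^2/(8V)}.
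\]
Choose $C\ge1$ so that both exponents are at most $-(d+D+s)$. Lemma
\ref{lem:posterior} then gives the first assertion.

For the second, put $\tau=\log(m\vee n)(1/m+1/n)$, so that
$\epsilon_{m,n}=\tau^{1/(2q)}$. If $\tau>1$, the event is empty because
$\dUH\le\sqrt2$. If $\tau\le1$, then $\log N\le2\log(m\vee n)$ and $q\ge1$ give
$r_{m,n}\le(2\tau)^{1/q}+(2\tau)^{1/2}\le4\epsilon_{m,n}$. The first assertion
and Markov's inequality finish the proof. \qed

\end{document}
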